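\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\polar}[1]{{#1}^{\Delta}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:middle}}
\newtheorem*{thmB}{Theorem \ref{thm:unimodal}}
\newtheorem*{thmC}{Theorem \ref{thm:log}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Middle Faces and Unimodality]{Middle Faces of Polytopes\\ and the Unimodality of $f$-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

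\begin{abstract}
We prove that every convex polytope of odd dimension $2m-1\ge 7$ satisfies
$2(f_{m-2}+f_m)\le m f_{m-1}$, and that the constant $m$ is best possible.
We use this to show that the $f$-vectors of all polytopes of dimension at most $7$
are unimodal. Counterexamples are known in every dimension $d\ge 8$, so this settles
the remaining cases of the unimodality problem. We also decide Werner's
log-concavity conjecture: it is true in dimension $5$ and false in dimensions $6$ and $7$.
\end{abstract}

\maketitle

\section{Introduction}

Which linear inequalities hold for the face numbers of all $d$-polytopes? Steinitz
answered this for $d=3$, and the $g$-theorem answers it for simplicial polytopes; see
\cite[Ch.~8]{Zie}. For general polytopes of dimension $d\ge4$, neither the cone of
$f$-vectors nor the cone of flag vectors is known. Bayer \cite{Bay} gave an outer
approximation for $d=4$, and Paffenholz and Werner \cite{PW} showed that its ray $\ell_1$
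is attained. One of the oldest tests of our understanding of these cones is the question,
going back to Motzkin, whether $f$-vectors are unimodal. The answer is yes for $d\le5$ and
no for $d\ge8$. The cases $d=6$ and $d=7$ have remained open, and the linear inequalities
examined in \cite{Wer} do not decide them.

In this paper we prove a new linear inequality for the three middle face numbers of an
odd-dimensional polytope, and we close this gap. Our main results are as follows.

\begin{thmA}
Every polytope of dimension $2m-1$ with $m\ge4$ satisfies
\[ 2\,(f_{m-2}+f_m)\;\le\; m\,f_{m-1}. \]
In particular, every $7$-polytope satisfies $f_2+f_4\le 2f_3$.
\end{thmA}

\begin{thmB}
The $f$-vectors of all $d$-polytopes are unimodal if and only if $d\le7$.
\end{thmB}

\begin{thmC}
The $f$-vectors of all $d$-polytopes are log-concave if and only if $d\le5$.
\end{thmC}

The case $m=3$ of the first inequality is a theorem of Kalai \cite{Kal}, who obtained it
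from convolutions of flag numbers. Our proof is different. It uses Karu's Hard Lefschetz
theorem \cite{Kar} for the polytope, for its polar, and for its faces of codimension $2$.
We do not obtain a new inequality for $d=4$, and the question from \cite{Bay,PW} of how
fat a $4$-polytope can be is not answered here.

\subsection{General preliminaries}

Let $P$ be a $d$-polytope with $f$-vector $(f_0,\dots,f_{d-1})$ and polar $\polar P$. The
$f$-vector is \emph{unimodal} if $f_0\le\dots\le f_k\ge\dots\ge f_{d-1}$ for some $k$. It
is \emph{log-concave} if $f_k^2\ge f_{k-1}f_{k+1}$ for $0<k<d-1$. Log-concavity implies
unimodality.

We place $P$ in an affine hyperplane of $V=\R^{d+1}$ that misses the origin, and we use
the same letter for a face and for its linear span. The dimension of this span is the
\emph{rank} of the face, so $k$-faces have rank $k+1$. The faces of $\polar P$ are the
subspaces $F^\perp\subseteq V^*$.

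Let $M_k$ be the space of real functions on the faces of rank $k$, for $0\le k\le d+1$.
Fix incidence numbers $[F:G]=\pm1$ and put
\[ (\delta c)(G)=\sum_{F}[F:G]\,c(F), \]
where $F$ runs over the facets of $G$. We use the same formula for vector-valued
functions. The complex $(M_\bullet,\delta)$ is exact, and its transpose is the
corresponding complex of $\polar P$. The rank of $\delta\colon M_{k+1}\to M_{k+2}$ is
\[ \rho_k\;=\;f_k-f_{k-1}+\dots+(-1)^kf_0+(-1)^{k+1}. \]
Thus $f_k=\rho_{k-1}+\rho_k$ and $\rho_k(\polar P)=\rho_{d-2-k}(P)$.

The rank of a tuple of linear maps with a common domain is a submodular function of the
set of maps, and so is the dimension of a sum of subspaces. If such a function depends
only on the cardinality of the set, it is a concave function of the cardinality. We refer
to this fact as \emph{concavity}.

\subsection{$f$-vectors in low dimensions}

The history of the unimodality problem is told in \cite[Sec.~8.6]{Zie} and \cite{Eck}.
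Counterexamples for $d\ge8$ arise as connected sums of a cyclic polytope and its polar.
For $d=7$ such sums are unimodal, but $f_3/f_2$ tends to $1$ as they grow
\cite[Sec.~4]{Wer}. A proof of unimodality therefore has to be asymptotically exact on
cyclic polytopes and on their polars at the same time.

Werner \cite{Wer} observed that unimodality for $d=6$ would follow from $f_1\le f_2$. He
exhibited vectors for $d=6,7$ that satisfy all linear flag inequalities known at the time
but violate $f_1\le f_2$, and for $d=7$ also unimodality. He also conjectured that
log-concavity, which he calls logarithmic convexity, holds for $d\le7$. The closest later
work is Hinman's solution \cite{Hin} of B\'ar\'any's problem, which bounds each $f_k$ from
below by sharp multiples of $f_0$ and of $f_{d-1}$. These bounds do not compare $f_3$ with
its neighbours. Table~\ref{tab} summarises the situation.

\begin{table}[h]
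\caption{Properties of the $f$-vectors of all $d$-polytopes. Starred entries are left open
in \cite{Wer} and are decided here.}\label{tab}
\begin{tabular}{lccccc}
$d$ & $\le4$ & $5$ & $6$ & $7$ & $\ge8$\\ \hline
unimodal & yes & yes & yes$^*$ & yes$^*$ & no\\
log-concave & yes & yes$^*$ & no$^*$ & no$^*$ & no
\end{tabular}
\end{table}

\section{General Tools}

We prepare two independent tools. The first is a vanishing statement that carries all the
convexity used in Section~\ref{sec:middle}. The second is an estimate from linear algebra.

\subsection{Null weights}

\begin{definition}
A \emph{null weight of rank $k$} on $P$ assigns to every face $F$ of rank $k$ an element
$\omega(F)\in\Lambda^kF$ such that $\delta\omega=0$ as a function with values in
$\Lambda^kV$.
\end{definition}

These are the Minkowski weights of \cite{FS,McM} that are annihilated by the class of $P$.
The next statement is a formal consequence of Hard Lefschetz, and we claim no originality
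for it. We include a proof that covers nonrational polytopes.

\begin{proposition}\label{prop:null}
If $2\le 2k\le d+1$, then every null weight of rank $k$ on a $d$-polytope is zero.
\end{proposition}

\begin{proof}
Let $V_0\subset V$ be the linear hyperplane parallel to $P$, and let $S=\Sym V$, with $V$
in degree $1$. For a nonempty face $F$, restriction to $V_0$ identifies
$\{\xi\in F^\perp:\xi|_P\ge0\}$ with the normal cone of $F$. The polynomial functions on
this cone then form the ring $\Sym(V/F)$. The elements of $V_0$ are the global linear
functions on the normal fan, and a point $\ell\in P$ is a strictly convex conewise linear
function.

We use three facts about the intersection cohomology sheaf of the normal fan. The first
two are from \cite{BBFK,BL}, and the third is from \cite{Kar}.
\begin{enumerate}
\item The stalk $L_F$ is a nonnegatively graded free $\Sym(V/F)$-module whose degree $0$
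part is $\R$. For $F\subset G$ there is a graded $S$-linear restriction map $L_F\to L_G$,
which is the identity in degree $0$.
\item Let $L^j$ be the sum of the $L_F$ over the faces of rank $j$. The complex
$L^1\to\dots\to L^{d+1}\to0$ of signed restriction maps is exact except at $L^1$. There
its kernel $\Gamma$ is free over $\Sym V_0$.
\item Multiplication by $\ell$ is injective on $\Gamma/V_0\Gamma$ in degrees less than $d/2$.
\end{enumerate}

For a nonnegatively graded $S$-module $N$, let $T_j(N)$ be the degree $k$ part of
$\Tor^S_j(N,\R)$. The Koszul complex gives
\[ T_k(N)=\ker\bigl(\Lambda^kV\otimes N_0\to\Lambda^{k-1}V\otimes N_1\bigr). \]
So $T_k$ is left exact, and $T_k(L_F)=\Lambda^kF$. Put $N^j=\ker(L^j\to L^{j+1})$. Then
$T_k(N^k)$ is the space of null weights of rank $k$.

The module $L^j$ has projective dimension $j$ over $S$. Hence the exact sequence
$0\to N^j\to L^j\to N^{j+1}\to0$ gives an injection $T_{j+1}(N^{j+1})\to T_j(N^j)$. It
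follows that $T_k(N^k)$ embeds in $T_1(\Gamma)$. Since $\Gamma$ is free over $\Sym V_0$,
the space $T_1(\Gamma)$ is the kernel of $\ell$ on the degree $k-1$ part of
$\Gamma/V_0\Gamma$. This kernel is zero, because $k-1<d/2$.
\end{proof}

Applying the proposition to all faces of codimension $2$ gives the following.

\begin{corollary}\label{cor:twist}
Let $d=2m-1\ge3$. For each face $R$ of rank $m-1$, fix $0\ne\vec R\in\Lambda^{m-1}R$ and
let $\omega(R)\in\Lambda^2(V/R)$. Suppose that
\[ \sum_R[R:G]\;\vec R\otimes\omega(R)=0\quad\text{in }\Lambda^{m-1}G\otimes\Lambda^2(V/G) \]
for every face $G$ of rank $m$. Then $\omega=0$.
\end{corollary}

\begin{proof}
Let $Q$ be a face of rank $2m-2$. For $R\subset Q$, let $\omega_Q(R)$ be the image of
$\omega(R)$ in $\Lambda^2(V/Q)\cong\R$. Then $R\mapsto\omega_Q(R)\vec R$ is a null weight
of rank $m-1$ on $Q$, so it is zero by Proposition~\ref{prop:null}.

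Now view $\omega(R)$ as an alternating form on $R^\perp$. This space is spanned by a face
of the dual cone, and we have shown that the form vanishes on all two-dimensional faces of
that pointed cone. A ray of the cone and its neighbours span $R^\perp$. So every ray lies
in the radical of the form, and $\omega(R)=0$.
\end{proof}

\subsection{Koszul maps}

The following lemma is classical; compare Flanders \cite{Fla}.

\begin{lemma}\label{lem:pencil}
Let $E,E'$ be linear maps with $\rk(E+tE')\le\rk E$ for all $t\in\R$. Then
\[ \rk\bigl(E'|_{\ker E}\bigr)+\dim\frac{\im E+\im E'}{\im E}\;\le\;\rk E. \]
\end{lemma}

\begin{proof}
Choose bases in which $E=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$ and
$E'=\left(\begin{smallmatrix}H_{11}&H_{12}\\H_{21}&H_{22}\end{smallmatrix}\right)$. For
small $t$ the Schur complement $tH_{22}-t^2H_{21}(I+tH_{11})^{-1}H_{12}$ vanishes. Hence
$H_{22}=0$ and $H_{21}H_{12}=0$. The two terms on the left are then $\rk H_{12}$ and
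$\rk H_{21}$, and their sum is at most the size of $I$.
\end{proof}

Let $M$ be a finite-dimensional real vector space with commuting operators
$y_1=\mathrm{id},y_2,\dots,y_m$, where $m\ge4$. Let $B$ be a space with basis
$e_1,\dots,e_m$.

\begin{definition}
For a subspace $U\subseteq M$, let $\kappa_s(U)$ be the rank of the \emph{Koszul map}
\[ U\otimes\Lambda^sB\to M\otimes\Lambda^{s+1}B,\qquad
u\otimes\tau\mapsto\sum_j y_ju\otimes (e_j\wedge\tau). \]
Put
\[ w_2(U)=\dim\frac{U+y_2U}{U},\qquad w_3(U)=\dim\frac{U+y_2U+y_3U}{U+y_2U}. \]
Let $E_j\colon U\to M/U$ be induced by $y_j$. We call $U$ \emph{regular} if the rank of
$(E_j)_{j\in J}$, for $J\subseteq\{2,\dots,m\}$, depends only on $|J|$, and if
$\rk(E_2+tE_3)\le\rk E_2$ for all $t$.
\end{definition}

\begin{lemma}\label{lem:koszul}
If $U$ is regular and $u=\dim U$, then
\begin{align}
\kappa_2&\ge\tbinom{m-1}2u+(m-2)w_2+w_3,\label{eq:ka}\\
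\tfrac{m-2}2\,\kappa_2-\kappa_1&\ge\tfrac{m(m-1)(m-4)}4\,u+\tfrac{m(m-3)}2\,w_3.\label{eq:kb}
\end{align}
\end{lemma}

\begin{proof}
Let $k_j$ be the codimension of $\ker E_2\cap\dots\cap\ker E_j$ in $U$, so that $k_2=w_2$.
If $\zeta$ is in the kernel of every $E_j$, then $\sum_jy_j\zeta\otimes e_j$ lies in
$U\otimes B$. It is killed by the Koszul map because the $y_j$ commute. Therefore
\begin{equation}\label{eq:k1}
\kappa_1\le(m-1)u+k_m .
\end{equation}

Next let $\sum_{i<j}\zeta_{ij}\otimes (e_i\wedge e_j)$ be in the kernel of the Koszul map
for $s=2$. Then $\zeta_{ij}=y_i\zeta_{1j}-y_j\zeta_{1i}$ for $1<i<j$. So the element is
determined by $\zeta_{12},\dots,\zeta_{1m}$, and these satisfy
$E_i\zeta_{1j}=E_j\zeta_{1i}$. In particular $\zeta_{12}$ lies in $E_3^{-1}(\im E_2)$,
which has codimension $w_3$. If $\zeta_{12}=\dots=\zeta_{1j}=0$, then $\zeta_{1,j+1}$ lies
in $\ker E_2\cap\dots\cap\ker E_j$. The kernel therefore has dimension at most
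$(m-1)u-\sigma$, where $\sigma=w_3+k_2+\dots+k_{m-1}$. That is,
\begin{equation}\label{eq:k2}
\kappa_2\ge\tbinom{m-1}2u+\sigma .
\end{equation}
Since $k_j\ge w_2$, this proves \eqref{eq:ka}.

Concavity and Lemma~\ref{lem:pencil} give $0\le k_m-k_{m-1}\le k_3-k_2\le w_2-w_3$. Hence
$w_2\ge w_3$, and
\[ \sigma\ge(m-1)w_3,\qquad \sigma-k_m\ge(m-4)w_2+2w_3\ge(m-2)w_3 . \]
It follows that
\[ \tfrac{m-2}2\,\sigma-k_m=\tfrac{m-4}2\,\sigma+(\sigma-k_m)\ge\tfrac{m(m-3)}2\,w_3 . \]
Together with \eqref{eq:k1} and \eqref{eq:k2}, this is \eqref{eq:kb}.
\end{proof}

\section{The Middle Faces of Odd-Dimensional Polytopes}\label{sec:middle}

Throughout this section $d=2m-1$ with $m\ge4$. The letters $R$, $G$ and $T$ always denote
faces of rank $m-1$, $m$ and $m+1$. We write $Z=\ker(\delta\colon M_m\to M_{m+1})$ and
\[ z=\dim Z=\rho_{m-2},\qquad z^*=\dim M_m/Z=\rho_{m-1}. \]
We attach to $Z$ a square array of linear maps, which polarity transposes. The use of
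successive ranks in a generic basis is in the spirit of Kalai's algebraic shifting.

\subsection{The array of maps}

Choose a splitting $V=A\oplus B$ such that $B$ is a complement of every $G$. Let
$\pr\colon V\to A$ be the projection along $B$. Each $G$ is the graph of a linear map
$X_G\colon A\to B$. Two observations will be used repeatedly.
\begin{itemize}
\item[(F1)] $T\cap B$ is a line $\R v_T$. For $a\in A$, the vector $X_Ga$ is the same
modulo $v_T$ for all $G\subset T$.
\item[(F2)] $\pr R$ is a hyperplane in $A$. On this hyperplane, $X_G$ is the same for all
$G\supset R$.
\end{itemize}

Choose generic bases $a_1,\dots,a_m$ of $A$ and $b_1,\dots,b_m$ of $B^*$. By this we mean
that, in fixed reference bases of $A$ and $B$, their coordinates are algebraically
independent over the field generated by the coordinates of the vertices. The ranks
considered below are then unchanged if the $a_i$ or the $b_j$ are permuted. They also do
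not increase if $b_2$ is replaced by $b_2+tb_3$. Let $e_1,\dots,e_m$ be the basis of $B$
dual to the $b_j$, and scale $v_T$ so that $b_1(v_T)=1$.

Define
\[ \phi_{ij}\colon Z\to M_{m+1},\qquad
(\phi_{ij}\zeta)(T)=\sum_G[G:T]\;b_j(X_Ga_i)\,\zeta(G). \]
By (F1) and $\delta\zeta=0$, the vector $\sum_G[G:T]\,\zeta(G)X_Ga_i$ is a multiple of
$v_T$. Hence
\[ \phi_{ij}=y_j\,\phi_{i1}, \]
where $y_j$ is multiplication by the function $T\mapsto b_j(v_T)$. The $y_j$ commute and
$y_1=\mathrm{id}$. We let them act coordinatewise on $(M_{m+1})^k$, and we put
\[ U_k=\{(\phi_{11}\zeta,\dots,\phi_{k1}\zeta):\zeta\in Z\}\subseteq(M_{m+1})^k . \]
By genericity every $U_k$ is regular. Finally, define $q_1,\dots,q_m$ by
\[ q_1+\dots+q_k=\dim(\phi_{11}Z+\dots+\phi_{1k}Z). \]
Thus $\dim U_1=q_1$, $w_2(U_1)=q_2$ and $w_3(U_1)=q_3$.

\begin{lemma}\label{lem:array}
The following hold.
\begin{enumerate}
\item $\dim U_m=z$.
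\item $q_1\ge\dots\ge q_m$ and $q_1+\dots+q_m=z^*$.
\item $w_3(U_m)\ge q_3$ and $w_3(U_m)\ge z-m(q_1-q_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\zeta\in Z$ and $\phi_{i1}\zeta=0$ for all $i$. Then for every $T$,
\[ \sum_G[G:T]\,\zeta(G)=0\qquad\text{and}\qquad\sum_G[G:T]\,\zeta(G)X_G=0 . \]
Let $\vec G=(a_1+X_Ga_1)\wedge\dots\wedge(a_m+X_Ga_m)$. As $G$ runs over the facets of
$T$, each factor changes only by multiples of $v_T$. So on these facets $\vec G$ is an
affine function of $X_G$. Therefore $G\mapsto\zeta(G)\vec G$ is a null weight of rank $m$,
and $\zeta=0$ by Proposition~\ref{prop:null}.

(2) The $q_k$ are nonincreasing by concavity. All $\phi_{1j}Z$ lie in
$\delta M_m\cong M_m/Z$. Suppose that they do not span it. Then there is a nonzero
$\theta$ in the orthogonal complement $Z^\perp\subseteq M_m$ such that all the functions
$G\mapsto b_j(X_Ga_1)\theta(G)$ also lie in $Z^\perp$. Now $Z^\perp$ is the space of
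cocycles of rank $m$ of $\polar P$, and $G^\perp$ is the graph of
$-X_G^{\mathsf T}\colon B^*\to A^*$. So $\theta$ contradicts part (1) for $\polar P$, with
the roles of the $a_i$ and the $b_j$ exchanged.

(3) The space $Y=\{u\in U_m:y_3u\in U_m+y_2U_m\}$ has dimension $z-w_3(U_m)$. The $i$-th
coordinate of an element of $Y$ lies in
\[ \{u\in\phi_{i1}Z:\;y_3u\in\phi_{i1}Z+y_2\phi_{i1}Z\}, \]
which has dimension $q_1-q_3$. Using all coordinates gives $\dim Y\le m(q_1-q_3)$. The
first coordinate has a kernel of dimension $z-q_1$ on $U_m$, so using it alone gives
$\dim Y\le z-q_3$.
\end{proof}

\subsection{A dimension count}

We now bring in the faces of rank $m-1$. Define
\[ D_i\colon Z\otimes\Lambda^sB\to M_{m+1}\otimes\Lambda^{s+1}B,\qquad
(D_i\zeta)(T)=\sum_G[G:T]\;X_Ga_i\wedge\zeta(G). \]
Then $D_i=\sum_j\phi_{ij}\otimes(e_j\wedge\cdot\,)$. So the tuple $(D_1,\dots,D_k)$ has
rank $\kappa_s(U_k)$, and this is a concave function of $k$.

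\begin{proposition}\label{prop:count}
We have
\[ \binom{m+1}2f_{m-2}\;\le\;m\binom m2z+\kappa_1(U_m)-\sum_{k=1}^{m-1}\kappa_2(U_k). \]
\end{proposition}

\begin{proof}
For each $R$, choose $\vec R\in\Lambda^{m-1}R$ and define $x_R\in A^*$ by
\[ \pr(\vec R)\wedge a=x_R(a)\,a_1\wedge\dots\wedge a_m . \]
Scale $\vec R$ so that $x_R(a_1)=1$. Then $\ker x_R=\pr R$. Let $\pi_G\colon V\to B$ be
the projection along $G$.

The space $\Omega=\bigoplus_R\Lambda^2(V/R)$ has dimension $\binom{m+1}2f_{m-2}$. To
$\omega\in\Omega$ we assign $\eta_1,\dots,\eta_m\in M_m\otimes\Lambda^2B$, where
\[ \eta_i(G)=\sum_R[R:G]\;x_R(a_i)\,\pi_G\omega(R). \]
The maps $\pr\colon G\to A$ and $\pi_G\colon V/G\to B$ are isomorphisms. So if all
$\eta_i$ vanish, then $\omega$ satisfies the hypothesis of Corollary~\ref{cor:twist}.
Thus $\omega\mapsto(\eta_1,\dots,\eta_m)$ is injective. Let $\Omega_0\subseteq\Omega$ be
the subspace on which all $\eta_i$ lie in $Z\otimes\Lambda^2B$. We bound $\dim\Omega_0$
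from both sides.

\emph{Lower bound.} Since $V=R\oplus\R a_1\oplus B$, we can write uniquely
$\omega(R)=\alpha(R)+a_1\wedge\beta(R)$ with $\alpha(R)\in\Lambda^2B$ and $\beta(R)\in B$.
We have $\pi_Ga_1=-X_Ga_1$. By (F2), the vector
\[ \xi_i(R)=X_G\bigl(a_i-x_R(a_i)a_1\bigr) \]
does not depend on the choice of $G\supset R$. Substituting
$x_R(a_i)X_Ga_1=X_Ga_i-\xi_i(R)$ gives
\[ \eta_i(G)=\sum_R[R:G]\bigl(x_R(a_i)\alpha(R)+\xi_i(R)\wedge\beta(R)\bigr)
-X_Ga_i\wedge(\delta\beta)(G). \]
The sum is a coboundary, and $\delta\beta\in Z\otimes B$. Hence
$\delta\eta_i=-D_i(\delta\beta)$. So $\Omega_0$ has codimension at most $\kappa_1(U_m)$ in
$\Omega$.

\emph{Upper bound.} Let $\omega\in\Omega_0$. We claim that $D_j\eta_i=D_i\eta_j$. Fix $T$
and consider the following element of $B\otimes\Lambda^2B$:
\begin{align*}
\tau&=\sum_G[G:T]\bigl(X_Ga_j\otimes\eta_i(G)-X_Ga_i\otimes\eta_j(G)\bigr)\\
&=\sum_{R\subset G\subset T}[R:G][G:T]\;
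X_G\bigl(x_R(a_i)a_j-x_R(a_j)a_i\bigr)\otimes\pi_G\omega(R).
\end{align*}
In the second line, the first tensor factor is independent of $G$ by (F2). The image of
the second factor in $\Lambda^2(B/\R v_T)\cong\Lambda^2(V/T)$ is also independent of $G$.
Since $\delta^2=0$, the element $\tau$ vanishes in $B\otimes\Lambda^2(B/\R v_T)$.

On the other hand, $\delta\eta_i=\delta\eta_j=0$. So the first line and (F1) show that
$\tau=v_T\otimes\tau'$ for some $\tau'\in\Lambda^2B$. It follows that $v_T\wedge\tau'=0$.
This is the value of $D_j\eta_i-D_i\eta_j$ at $T$, which proves the claim.

Consequently, if $\eta_1=\dots=\eta_k=0$, then $\eta_{k+1}$ is in the kernel of
$(D_1,\dots,D_k)$. This kernel has dimension $\binom m2z-\kappa_2(U_k)$. Summing over
$k=0,\dots,m-1$, with no condition for $k=0$, gives
\[ \dim\Omega_0\le m\binom m2z-\sum_{k=1}^{m-1}\kappa_2(U_k).\qedhere \]
\end{proof}

\subsection{The inequality}

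\begin{proposition}\label{prop:half}
Every $(2m-1)$-polytope with $m\ge4$ satisfies
\[ f_{m-2}\;\le\;\frac m2\,\rho_{m-2}+\frac{m-2}{2(m-1)}\,(\rho_{m-2}-\rho_{m-1}). \]
\end{proposition}

\begin{proof}
By concavity,
$\kappa_2(U_k)\ge\frac{m-k}{m-1}\kappa_2(U_1)+\frac{k-1}{m-1}\kappa_2(U_m)$. So
Proposition~\ref{prop:count} gives
\[ \tbinom{m+1}2f_{m-2}\le m\tbinom m2z-\tfrac m2\,\kappa_2(U_1)
-\bigl(\tfrac{m-2}2\,\kappa_2(U_m)-\kappa_1(U_m)\bigr). \]
Apply \eqref{eq:ka} to $U_1$ and \eqref{eq:kb} to $U_m$, and divide by $m/2$. With
$w=w_3(U_m)$, we obtain
\begin{equation}\label{eq:pre}
(m+1)f_{m-2}\le\tfrac{(m-1)(m+4)}2\,z-\tbinom{m-1}2q_1-(m-2)q_2-q_3-(m-3)w .
\end{equation}
Average the two bounds of Lemma~\ref{lem:array}(3), with weight $\frac{m-2}{2(m-1)}$ on
the second one. This gives
\[ w\ge\tfrac{m-2}{2(m-1)}(z-mq_1)+\tfrac m2\,q_3 . \]
Put $\lambda=\frac{m+1}{2(m-1)}$, which is less than $1$. Substituting the bound for $w$
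in \eqref{eq:pre} and collecting terms yields
\[ (m+1)f_{m-2}\le\tfrac{m(m+1)}2\,z
+(m-2)\Bigl(\lambda(z-q_1)-q_2-\tfrac{m-1}2\,q_3\Bigr). \]
By Lemma~\ref{lem:array}(2),
\[ \lambda(z^*-q_1)\le\lambda\bigl(q_2+(m-2)q_3\bigr)
=q_2+\tfrac{m-1}2\,q_3-(1-\lambda)(q_2-q_3)\le q_2+\tfrac{m-1}2\,q_3 . \]
Hence $(m+1)f_{m-2}\le\frac{m(m+1)}2z+(m-2)\lambda(z-z^*)$. Dividing by $m+1$ completes
the proof.
\end{proof}

\begin{theorem}\label{thm:middle}
Every polytope of dimension $2m-1$ with $m\ge4$ satisfies
$2(f_{m-2}+f_m)\le mf_{m-1}$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:half} for $\polar P$ reads
\[ f_m\le\frac m2\,\rho_{m-1}+\frac{m-2}{2(m-1)}\,(\rho_{m-1}-\rho_{m-2}). \]
Add this to the inequality for $P$, and use $\rho_{m-2}+\rho_{m-1}=f_{m-1}$.
\end{proof}

\begin{remark}
For $d=7$, Proposition~\ref{prop:half} is the inequality
\[ 5f_2\ge8(f_1-f_0+1)+f_3 . \]
\end{remark}

\section{Examples and Results}

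We first check that Theorem~\ref{thm:middle} is sharp, and then derive the results on the
shape of $f$-vectors.

\subsection{Examples}\label{sec:ex}

Let $C_d(n)$ be the cyclic $d$-polytope with $n$ vertices. From its $h$-vector
\cite[Ch.~8]{Zie} one obtains, as $n\to\infty$,
\[ \sum_kf_k\bigl(C_{2m-1}(n)\bigr)\,t^k
=\binom n{m-1}\,t^{m-2}(1+t)^{m-1}(1+2t)+O(n^{m-2}). \]
So $f_{m-2}:f_{m-1}:f_m$ tends to $1:(m+1):\frac{(m-1)(m+2)}2$. Hence
$(f_{m-2}+f_m)/f_{m-1}$ tends to $m/2$, and the constant in Theorem~\ref{thm:middle}
cannot be improved.

In dimensions $6$ and $7$, the $f$-vectors of $C_d(n)$ divided by $n^3/6$ tend to
$(0,0,1,3,3,1)$ and $(0,0,1,5,9,7,2)$. The connected sum $P\#Q$ of a simplicial polytope
$P$ and a simple polytope $Q$ has $f$-vector $f(P)+f(Q)-(1,0,\dots,0,1)$
\cite[Sec.~4]{Wer}. With the same normalisation we therefore get
\begin{align*}
f\bigl(C_6(n)\,\#\,\polar{C_6(2n)}\bigr)&\longrightarrow(8,24,25,11,3,1),\\
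f\bigl(C_7(n)\,\#\,\polar{C_7(3n)}\bigr)&\longrightarrow(54,189,244,140,36,7,2).
\end{align*}
Since $3^2<11\cdot1$ and $7^2<36\cdot2$, these $f$-vectors are not log-concave for large
$n$.

\subsection{Conclusions}

To control the ends of the $f$-vector we need one more inequality, which has an elementary
proof. We use the standard fact that the vertices of a polytope in an open half-space
induce a connected subgraph of its graph.

\begin{lemma}\label{lem:cut}
Let $Q$ be a polytope of dimension at least $5$, and let $h$ be an affine function that
vanishes at no vertex. Then at least $f_0(Q)$ edges of $Q$ avoid the zero set of $h$.
\end{lemma}

\begin{proof}
Let $\Gamma^+$ and $\Gamma^-$ be the graphs induced on the vertices with $h>0$ and with
$h<0$. The claim is clear if one of them is empty or if both contain a cycle. So we may
assume that $\Gamma^+$ is a nonempty tree.

We show that $h$ is negative on some ridge. Suppose not. Then the graph of every facet
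meets $\Gamma^+$ in a nonempty subtree, and the subtrees of adjacent facets intersect. Let
$e$ be an edge of $\Gamma^+$. The facets not containing $e$ induce a connected subgraph of
the graph of $\polar Q$. So their subtrees all lie in the same component of $\Gamma^+-e$,
and we direct $e$ towards that component. Some vertex $v$ of the tree has no outgoing
edge. But the subtree of a facet not containing $v$ lies in one branch at $v$, and the
edge leading into that branch is directed away from $v$. This is a contradiction.

Thus the connected graph $\Gamma^-$ contains the graph of a polytope of dimension at least
$3$, so it has more edges than vertices. The tree $\Gamma^+$ has one edge fewer than
vertices, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:f1f2}
Every polytope of dimension at least $6$ satisfies $f_1\le f_2$.
\end{corollary}

\begin{proof}
Choose a linear function that takes distinct values on the vertices. Apply
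Lemma~\ref{lem:cut} to the vertex figure of each vertex $v$, cut by the level hyperplane
through $v$. The edges that avoid this hyperplane correspond to the $2$-faces whose lowest
or highest vertex is $v$. Summing over $v$ gives $2f_2\ge2f_1$.
\end{proof}

We can now settle the unimodality problem.

\begin{theorem}\label{thm:unimodal}
The $f$-vectors of all $d$-polytopes are unimodal if and only if $d\le7$.
\end{theorem}

\begin{proof}
For $d\le5$ and $d\ge8$ see \cite{Wer}. Let $d\in\{6,7\}$. Every vertex has degree at
least $d$, so Corollary~\ref{cor:f1f2} and polarity give
\[ f_0<f_1\le f_2\qquad\text{and}\qquad f_{d-3}\ge f_{d-2}>f_{d-1}. \]
For $d=6$ this already implies unimodality. For $d=7$ the only remaining obstruction is
$f_2>f_3<f_4$. This is excluded by Theorem~\ref{thm:middle}, which gives
$f_2+f_4\le2f_3$.
\end{proof}

\begin{theorem}\label{thm:log}
The $f$-vectors of all $d$-polytopes are log-concave if and only if $d\le5$.
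\end{theorem}

\begin{proof}
For $d\le4$ see \cite{Wer}. For $d=6,7$ the property fails by Section~\ref{sec:ex}, and
for $d\ge8$ it fails because unimodality does.

Let $d=5$. Kalai's inequality $3f_2\ge2f_1+2f_3$ \cite{Kal} implies $f_2^2\ge f_1f_3$. By
polarity it remains to prove $f_3^2\ge f_2f_4$. Let $R$ and $G$ denote faces of rank $3$
and $4$, and let $Z=\ker(\delta\colon M_4\to M_5)$. This space has dimension $f_3-f_4+1$.
Choose a linear map $V\to\R^4$ that is injective on every $G$, and use it to identify each
$\Lambda^3G$ with $\Lambda^3\R^4$. By Proposition~\ref{prop:null}, the map
\[ \delta\colon\bigoplus_R\Lambda^3R\longrightarrow\bigoplus_G\Lambda^3G
=M_4\otimes\Lambda^3\R^4 \]
is injective. Its image lies in $Z\otimes\Lambda^3\R^4$.

Fix a facet $T$. The image is also killed by the map
$\psi(\eta)=\sum_G[G:T]\,\eta(G)\in\Lambda^3T$. The spaces $\Lambda^3G$ with $G\subset T$
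span $\Lambda^3T$, because a $3$-form on $T$ that is divisible by five independent linear
forms is zero. So every element of the six-dimensional kernel of
$\Lambda^3T\to\Lambda^3\R^4$ equals $\psi(\eta)$ for a $\Lambda^3\R^4$-valued cocycle
$\eta$ on $T$. Such a cocycle is a coboundary on $T$, and therefore extends to a cocycle
on $P$. Thus $\psi$ has rank at least $6$ on $Z\otimes\Lambda^3\R^4$, and
\[ f_2\le4(f_3-f_4+1)-6<4(f_3-f_4). \]
It follows that $f_2f_4<4f_4(f_3-f_4)\le f_3^2$.
\end{proof}

The proof of Theorem~\ref{thm:middle} depends on a convex realisation. We do not know
whether $f_2+f_4\le2f_3$ holds for all strongly regular cellular $6$-spheres.

\end{document}
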